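\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\bR{\mathbb{R}}

\begin{document}

\title[Regular boundary points]{A short proof of the nonequivalence of regular boundary points for second-order elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krylov and Yastrzhembskiy proved that, in every dimension $d\geq3$, a boundary point can be regular for the Laplacian and irregular for a nondivergence form elliptic operator with continuous coefficients. We obtain this theorem by applying the maximum principle to two elementary functions. The operator is explicit, all dimensions are treated at once, and no potentials, capacities, or integral tests are used. The same two functions also give short proofs of their results on operators with a prescribed eigenvalue spread.
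\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $d\geq3$, write points of $\bR^d$ as $x=(x_1,x')$ with $x'\in\bR^{d-1}$, and set $B_c=\{|x|<c\}$. This note deals with operators
\begin{equation}\label{op}
L=a^{ij}(x)\frac{\partial^2}{\partial x_i\partial x_j},
\end{equation}
where the matrix $a=(a^{ij})$ is symmetric, bounded, and uniformly positive definite. The ratio of its least eigenvalue to its greatest one is called the eigenvalue spread and is denoted by $\kappa(x)$. As in \cite{KY}, $\Delta\not\to L$ means that some boundary point of some domain is regular for $\Delta$ and irregular for $L$. The symbol $L\not\to\Delta$ stands for the reverse situation.

The regular points of the Laplacian were described by N.~Wiener \cite{W}. They coincide with those of $L$ if $a$ is sufficiently smooth (O.A.~Oleinik \cite{O}), H\"older continuous (R.M.~Herv\'e \cite{H}), Dini continuous (N.V.~Krylov \cite{K67}), or of Dini mean oscillation (H.~Dong, D.~Kim, and S.~Kim \cite{DKK}).

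Some assumption of this kind is needed. Counterexamples with discontinuous $a$ are due to K.~Miller \cite{M1} and E.M.~Landis \cite{La}, and Miller \cite{M2} found a continuous $a$ for which $L\not\to\Delta$. The main theorem of N.V.~Krylov and T.~Yastrzhembskiy \cite{KY} provides, for each $d\geq3$, an example of $\Delta\not\to L$ in which $a$ is continuous in the closure of the domain. (See Remark 3.5 there for an earlier attempt by A.A.~Novruzov.) They also showed that, if one point of discontinuity is allowed, both kinds of nonequivalence occur for every constant $\kappa<1$.

The proof in \cite{KY} is the only one known to us. It starts with a potential of variable order spread over a segment. The coefficient of the operator is then found as a quotient of two singular integrals, whose continuity has to be proved, and the potential is estimated along a cusp. The cases $d=3$ and $d\geq4$ require different data. Regularity for the Laplacian comes from the test of K.~It\^o and H.~McKean \cite[Section 7.11]{IM}, which rests on Wiener's criterion.

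We keep the class of operators and the type of domains from \cite{KY}, and replace this analysis by differentiation. Put
$$
t=\ln\frac1{|x|},\qquad
q=\frac1t\Big(1+\int_{|x'|/|x|}^1 y^{2-d}\,dy\Big),\qquad
\delta=\frac1{\sqrt{\ln t}}.
$$
Near the origin our domain is $\{q<1\}$, and the eigenvalues of $a$ are $1$ and $1+2\delta$. Of the two functions
$$
w=t^{-1/(2d)}(1-q),\qquad u=q^{1+\delta}-\delta,
$$
the first shows that the origin is regular for $\Delta$, and the second that it is irregular for $L$.

Proving both regularity and irregularity by explicit comparison functions is a classical method; I.G.~Petrovskii \cite{P} used it for the heat equation. Supersolutions shaped like our $u$, a power of a defining function minus a small function of one variable, also occur in the parabolic theory (see \cite[Section 3.1]{AP}). Our contribution is the choice of $q$, $w$, and $u$.

\section{Generalities about regular points}

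Let $G\subset B_1$ be a domain in which $a$ is locally H\"older continuous. Exhaust $G$ by an increasing sequence of smooth domains $G_j$ with $\bar G_j\subset G$, and let $h_j$ solve $Lh_j=-1$ in $G_j$, $h_j=0$ on $\partial G_j$. By the maximum principle and interior Schauder estimates, the $h_j$ increase to a bounded function $h\in C^2(G)$, independent of the exhaustion, with
$$
h\geq0,\qquad Lh=-1\quad\text{in } G.
$$
A point $p\in\partial G$ is \emph{regular} relative to $L,G$ if $h(x)\to0$ as $G\ni x\to p$, and \emph{irregular} otherwise. This is the definition used in \cite{KY}, following \cite[Chapter 7]{K96}.

We need two standard comparison arguments. The second is a variant of Lemma 2.1 of \cite{KY}.

\begin{lemma}\label{comparison}
Let $0\in\partial G$.

{\rm(i)} The origin is regular if there is a nonnegative $w\in C^2(G)$ such that $Lw\leq-1$ in $G$ and $w(x)\to0$ as $x\to0$.

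{\rm(ii)} The origin is irregular if $L\ln|x|\geq0$ in $G$ and there is a function $u\in C^2(G)\cap C(\bar G\setminus\{0\})$, bounded from below, such that $Lu\leq0$ in $G$ and
$$
\liminf_{\partial G\setminus\{0\}\ni x\to0}u(x)\geq1,\qquad
\liminf_{G\ni x\to0}u(x)\leq0.
$$
\end{lemma}

\begin{proof}
(i) The maximum principle gives $h_j\leq w$, so that $0\leq h\leq w$.

(ii) Choose $K>0$ so that $u+K|x|^2\geq1/2$ on $\partial G\setminus\{0\}$, and then $N>0$ so that $KL|x|^2\leq N$. For $\eta>0$ the function
$$
v=u+K|x|^2+Nh-\eta\ln|x|
$$
satisfies $Lv\leq0$. Its lower limit at every point of $\partial G$, including the origin, is at least $1/2$. Hence $v\geq1/2$ in $G$. Letting $\eta\downarrow0$ we get $Nh\geq1/2-u-K|x|^2$, and therefore $\limsup_{x\to0}h(x)\geq1/(2N)$.
\end{proof}

\section{Main results}

For $x'\neq0$, let $P(x)$ be the orthogonal projection onto the $(d-2)$-dimensional subspace orthogonal to $x$ and to the $x_1$-axis. For $x'=0$, set $P(x)=0$. Let $\lambda$ be a function on $\bR^d$ that lies between two positive constants and is infinitely differentiable outside the origin. Following \cite{KY}, denote by $L_\lambda$ the operator \eqref{op} with
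\begin{equation}\label{matrix}
a(x)=I+(\lambda(x)-1)P(x).
\end{equation}
Thus $L_1=\Delta$, and $\kappa=\min(\lambda,1/\lambda)$ off the $x_1$-axis. If $v$ depends only on $x_1$ and $\rho=|x'|>0$, then
\begin{equation}\label{cyl}
L_\lambda v=v_{x_1x_1}+v_{\rho\rho}+\frac m\rho\,v_\rho,
\qquad\text{where}\quad m=m(x)=(d-2)\lambda(x).
\end{equation}

The domains will be of the type
\begin{equation}\label{type}
G=B_c\setminus\{x:|x'|\leq r(|x_1|)\},
\end{equation}
with $r\in C([0,c])$, $r(0)=0$, and $r>0$ on $(0,c]$. Our functions $r$ will be increasing. Then $G$ is connected, since each of its points is joined in $G$ to the connected set $\{x_1=0,\ 0<|x'|<c\}$ by a segment parallel to the axis.

\begin{remark}\label{smooth}
The closure of \eqref{type} meets the $x_1$-axis only at the origin. Hence the coefficients \eqref{matrix} are infinitely differentiable in $\bar G\setminus\{0\}$. If $\lambda(x)\to1$ as $x\to0$, they are also continuous in $\bar G$.
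\end{remark}

The next three statements are Theorems 3.2, 3.4, and 3.6 of \cite{KY}. The second is the main one.

\begin{theorem}\label{thm1}
Let $\varepsilon\in(0,1)$ and $\lambda\equiv1/\varepsilon$, so that $\kappa=\varepsilon$ off the $x_1$-axis. Then, for some domain $G$ of type \eqref{type}, the origin is regular relative to $\Delta,G$ and irregular relative to $L_\lambda,G$.
\end{theorem}

\begin{theorem}\label{thm2}
One can find a continuous function $\lambda>0$ on $\bR^d$ and a domain $G$ of type \eqref{type} with the following properties. The coefficients of $L_\lambda$ are continuous in $\bar G$ and infinitely differentiable in $\bar G\setminus\{0\}$, and the origin is regular relative to $\Delta,G$ and irregular relative to $L_\lambda,G$.
\end{theorem}

\begin{theorem}\label{thm3}
Let $\varepsilon\in(0,1)$ and $\lambda\equiv\varepsilon$, so that $\kappa=\varepsilon$ off the $x_1$-axis. Then, for some domain $G$ of type \eqref{type}, the origin is regular relative to $L_\lambda,G$ and irregular relative to $\Delta,G$.
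\end{theorem}

\section{Auxiliary results}

Off the axis we use the variables
$$
t=\ln(1/|x|),\qquad s=|x'|/|x|\in(0,1].
$$
If $x_1=e^{-t}\cos\vartheta$ and $\rho=e^{-t}\sin\vartheta$, then \eqref{cyl} reads
$|x|^2L_\lambda v=v_{tt}+v_{\vartheta\vartheta}+m(v_\vartheta\cot\vartheta-v_t)$.
Since $s=\sin\vartheta$, for $v=v(t,s)$ we obtain $|x|^2L_\lambda v=Tv+Sv$, where
\begin{equation}\label{polar}
Tv=v_{tt}-mv_t,\qquad
Sv=(1-s^2)\Big(v_{ss}+\frac ms\,v_s\Big)-sv_s.
\end{equation}
In particular, $|x|^2L_\lambda\ln|x|=m>0$, as required in Lemma \ref{comparison}\,(ii).

Fix a real number $n\geq1$ and, for $c\in(0,1)$, set
$$
\phi(s)=1+\int_s^1y^{-n}\,dy,\qquad q=\frac{\phi(s)}t,\qquad
G_{n,c}=\{x\in B_c:x'\neq0,\ q<1\}.
$$
The function $\phi$ is decreasing, $\phi(0+)=\infty$, and
\begin{equation}\label{phi}
1\leq\phi\leq s^{-n},\qquad s^{1-n}\leq n\phi,
\end{equation}
because $s^{-n}=1+n\int_s^1y^{-n-1}dy$ and $s^{1-n}=1+(n-1)(\phi-1)$.

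\begin{lemma}\label{domain}
For all small $c$, the set $G_{n,c}$ is a domain of type \eqref{type}.
\end{lemma}

\begin{proof}
The function $g(s)=\sqrt{1-s^2}\,e^{-\phi(s)}$, $g(0)=0$, is continuous and strictly increasing on $[0,1/2]$, since $(\ln g)'=s^{-n}-s/(1-s^2)>0$ for $0<s\leq1/2$. Let $\sigma$ be its inverse and let $c<g(1/2)$. For $x\in B_c$ with $x'\neq0$, the inequality $q<1$, that is, $|x|<e^{-\phi(s)}$, is equivalent to $s>\sigma(|x_1|)$. Indeed, for $s\leq1/2$ each of them says that $|x_1|<g(s)$, and for $s>1/2$ both are true. This gives \eqref{type} with the increasing function $r(y)=y\sigma(y)/\sqrt{1-\sigma^2(y)}$.
\end{proof}

\begin{lemma}\label{regular}
If $m\equiv n$, then for all small $c$ the origin is regular relative to $L_\lambda,G_{n,c}$.
\end{lemma}

\begin{proof}
Let $c<1/e$, so that $t>1$. Put $\alpha=1/(2n+4)$ and
$$
w=t^{-\alpha}(1-q)=t^{-\alpha}-t^{-\alpha-1}\phi.
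$$
In $G_{n,c}$ we have $0<w<t^{-\alpha}$, so $w\to0$ as $x\to0$. By \eqref{polar},
$$
Tt^{-\alpha}\leq\alpha(n+2)t^{-\alpha-1}=\tfrac12t^{-\alpha-1},\qquad
Tt^{-\alpha-1}\geq0,\qquad S\phi=s^{1-n}\geq1.
$$
Hence $|x|^2L_\lambda w\leq-\frac12t^{-\alpha-1}\leq-e^{-2t}=-|x|^2$, and Lemma \ref{comparison}\,(i) applies.
\end{proof}

\begin{lemma}\label{irregular}
Let $\delta=\delta(t)=(\ln t)^{-1/2}$. If $m\geq n(1+2\delta)$ for all small $x\neq0$, then for all small $c$ the origin is irregular relative to $L_\lambda,G_{n,c}$.
\end{lemma}

\begin{proof}
We may assume that $\delta\leq1$ and $m\geq n(1+2\delta)$ for $0<|x|\leq c$. Set
$$
V=q^{1+\delta},\qquad u=V-\delta\geq-1.
$$
At the boundary points with $0<|x|<c$ we have $q=1$, so $u\to1$ as $x\to0$ along the boundary. On the plane $x_1=0$ we have $q=1/t$, so $u\to0$ as $x\to0$ along this plane. By Lemma \ref{comparison}\,(ii), it suffices to show that $L_\lambda u\leq0$ in $G_{n,c}$.

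Note that $\delta'=-\delta^3/(2t)$ and $0<\delta''=O(t^{-2})$. Also $|\ln q|\leq\ln t$ in $G_{n,c}$, since $1/t\leq q<1$ there. Therefore
$$
(\ln V)_t=\delta'\ln q-\frac{1+\delta}t,\qquad
(\ln V)_{tt}=\delta''\ln q-\frac{2\delta'}t+\frac{1+\delta}{t^2}
$$
tend to zero as $G_{n,c}\ni x\to0$. As $m$ is bounded, $TV\leq V$ in $G_{n,c}$ if $c$ is small.

Next, let
$$
Z=-V_s/s=(1+\delta)\,t^{-1-\delta}\phi^\delta s^{-n-1}>0.
$$
By \eqref{phi},
$$
V=\frac{\phi s^{n+1}}{1+\delta}\,Z\leq sZ,\qquad
V_{ss}=\Big(n+\frac{\delta s^{1-n}}\phi\Big)Z\leq n(1+\delta)Z\leq(m-\delta)Z.
$$
Consequently,
$$
|x|^2L_\lambda V\leq V+SV\leq\big[s-(1-s^2)\delta+s^2\big]Z\leq(3s-\delta)Z.
$$
The last expression is nonpositive if $s\leq\delta/3$. If $s>\delta/3$, then by \eqref{phi} it is at most
$$
3sZ\leq6s^{-2n}t^{-1-\delta}\leq6(3/\delta)^{2n}t^{-1-\delta}.
$$
Finally, $t^{-\delta}=e^{-1/\delta}$ and $|x|^2L_\lambda\delta=\delta''-m\delta'\geq\delta^3/(2t)$. Thus, everywhere in $G_{n,c}$,
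$$
t|x|^2L_\lambda u\leq6(3/\delta)^{2n}e^{-1/\delta}-\delta^3/2.
$$
The right-hand side is negative for small $\delta$, and hence throughout $G_{n,c}$ if $c$ is small.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

In Theorem \ref{thm1} we have $\lambda\equiv1/\varepsilon>1$. For Theorem \ref{thm2}, take any bounded $\lambda\geq1$ that is infinitely differentiable outside the origin and satisfies
$$
\lambda(0)=1,\qquad
\lambda(x)=1+\frac2{\sqrt{\ln\ln(1/|x|)}}\quad\text{for small }x\neq0.
$$
This function is continuous on $\bR^d$. In both cases $\lambda\geq1+2\delta$ for small $x\neq0$.

Let $n=d-2$ and $G=G_{n,c}$ with $c$ small. By Lemma \ref{domain}, $G$ is of type \eqref{type}. The origin is regular relative to $\Delta=L_1$ by Lemma \ref{regular}, and irregular relative to $L_\lambda$ by Lemma \ref{irregular}. The assertions about the coefficients follow from Remark \ref{smooth}. \qed

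\section{Proof of Theorem \ref{thm3}}

\emph{Case $\varepsilon(d-2)\geq1$.} Take $n=\varepsilon(d-2)$ and $G=G_{n,c}$ with $c$ small. Lemma \ref{regular} applies to $L_\varepsilon$. Lemma \ref{irregular} applies to $\Delta$, because $d-2>n$.

\smallskip
\emph{Case $\varepsilon(d-2)<1$.} As in \cite{KY}, we use a power of $|x'|$. Let $2\beta=1-\varepsilon(d-2)$ and $w=\beta^{-2}|x'|^\beta$. By \eqref{cyl}, $L_\varepsilon w=-|x'|^{\beta-2}\leq-1$ for $0<|x'|<1$. So the origin is regular relative to $L_\varepsilon$ for every domain of type \eqref{type} with $c\leq1$, and we only need one such domain for which it is irregular relative to $\Delta$. If $d\geq4$, Lemma \ref{irregular} provides $G_{1,c}$.

If $d=3$, we take the two-sided version of Lebesgue's spine \cite{Le}, with $c=1$ and $r(y)=e^{-1/y}$. To check irregularity, let $\phi=1-\ln s$ and $u=|x|^{1/3}(\sqrt\phi-K)$, where $K>0$. By \eqref{polar} with $m=1$,
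$$
|x|^{5/3}\Delta u=\Big[\frac49\sqrt\phi+\frac1{2\sqrt\phi}-\frac{1-s^2}{4s^2\phi^{3/2}}\Big]-\frac49K.
$$
The expression in brackets is continuous on $(0,1]$ and tends to $-\infty$ as $s\downarrow0$. Hence $\Delta u\leq0$ for large $K$. Also $u\geq-K$, and $u\to0$ as $x\to0$ along the plane $x_1=0$. On the spine, $\phi=1+1/|x_1|+\ln|x|\geq1/(2|x|)$ for small $x$, so there $u\to\infty$ as $x\to0$. Lemma \ref{comparison}\,(ii) completes the proof. \qed

\section{Comments on the underlying ideas}

The following heuristics explain the choice of $q$; they play no part in the proofs. By \eqref{cyl}, $L_\lambda$ acts as the Laplacian in dimension $m+2$, a viewpoint taken in \cite[Section 7]{KY}. In dimension $n+2$, the normalized capacity of a dyadic piece of a thin cone of opening $s$ is of order $1/\phi(s)$. On the cusp $q=1$ this equals $1/t$, so Wiener's integral $\int^\infty dt/t$ just diverges. Raising the dimension by a multiple of $\delta$ lowers the integrand to roughly $t^{-1-\delta}$ or less, and this is integrable if $\delta$ tends to zero slowly enough.

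\begin{remark}
Let $\omega$ be the modulus of continuity of $a$ in the domain. In \cite[Remark 5.2]{KY} it is asked whether the condition
\begin{equation}\label{logdini}
\int_0\frac{\omega(\tau)}{\tau|\ln\tau|}\,d\tau<\infty
\end{equation}
rules out $\Delta\not\to L$. A small change in Lemma \ref{irregular} shows that it does not.

Let $d=3$ and $n=1$, so that $\phi=1-\ln s$ and $G=G_{1,c}=\{x\in B_c:|x'|>e|x|^2\}$. By Lemma \ref{regular}, the origin is regular relative to $\Delta,G$ for small $c$. Near the origin put
$$
\gamma=t^{-1/2},\qquad\lambda=1+2\gamma,\qquad V=e^{\gamma(\phi-t)},\qquad u=V-\gamma.
$$
Again $u\to1$ along $\partial G$ and $u\to0$ along the plane $x_1=0$. Since $|\phi-t|\leq t$ in $G$, both $(\ln V)_t$ and $(\ln V)_{tt}$ tend to zero as $G\ni x\to0$. Moreover, $SV=(\gamma+\gamma^2-\gamma^2/s^2)V$. Hence $|x|^2L_\lambda V\leq(1-\gamma^2/s^2)V$ for small $c$. This bound is nonpositive if $s\leq\gamma$, and otherwise it is at most $V\leq(e/\gamma)^\gamma e^{-\sqrt t}\leq e^{1-\sqrt t}$. Therefore, for small $c$,
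$$
|x|^2L_\lambda u\leq e^{1-\sqrt t}-\tfrac12t^{-3/2}<0,
$$
and the origin is irregular relative to $L_\lambda,G$.

To estimate $\omega$, let $x,y\in\bar G$ and $|x-y|\leq\tau$, with $\tau$ small. If $|x|\leq\tau^{1/4}$, then $a(x)$ and $a(y)$ both differ from $I$ by $O(|\ln\tau|^{-1/2})$. Otherwise $|x'|\geq e\tau^{1/2}$, and the segment $[x,y]$ stays at distance at least $\tau^{1/2}$ from the axis. There $|Da|=O(\tau^{-1/2})$, so $|a(x)-a(y)|=O(\tau^{1/2})$. Thus $\omega(\tau)=O(|\ln\tau|^{-1/2})$, and \eqref{logdini} holds.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AP} B. Avelin and M. Parviainen, \emph{Regularity of soda-can domains for the $p$-parabolic equation}, arXiv:2610.06497.

\bibitem{DKK} H. Dong, D. Kim, and S. Kim, \emph{The Dirichlet problem for second-order elliptic equations in non-divergence form with continuous coefficients}, arXiv:2402.17948.

\bibitem{H} R.M. Herv\'e, \emph{Recherches axiomatiques sur la th\'eorie des fonctions surharmoniques et du potentiel}, Ann. Inst. Fourier 12 (1962), 415--571.

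\bibitem{IM} K. It\^o and H.P. McKean, \emph{Diffusion processes and their sample paths}, Springer, 1965.

\bibitem{K67} N.V. Krylov, \emph{The first boundary value problem for elliptic equations of second order}, Differ. Uravn. 3 (1967), 315--326.

\bibitem{K96} N.V. Krylov, \emph{Lectures on elliptic and parabolic equations in H\"older spaces}, Amer. Math. Soc., 1996.

\bibitem{KY} N.V. Krylov and T. Yastrzhembskiy, \emph{On nonequivalence of regular boundary points for second-order elliptic operators}, Comm. Partial Differential Equations 42 (2017); arXiv:1606.06346. Statement numbers refer to the arXiv version.

\bibitem{La} E.M. Landis, \emph{$s$-capacity and its applications to the study of solutions of a second-order elliptic equation with discontinuous coefficients}, Mat. Sb. 76 (1968), 186--213.

\bibitem{Le} H. Lebesgue, \emph{Sur des cas d'impossibilit\'e du probl\`eme de Dirichlet ordinaire}, C. R. S\'eances Soc. Math. France (1913), 17.

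\bibitem{M1} K. Miller, \emph{Exceptional boundary points for the nondivergence equation which are regular for the Laplace equation -- and vice-versa}, Ann. Scuola Norm. Sup. Pisa (3) 22 (1968), 315--330.

\bibitem{M2} K. Miller, \emph{Nonequivalence of regular boundary points for the Laplace and nondivergence equations, even with continuous coefficients}, Ann. Scuola Norm. Sup. Pisa (3) 24 (1970), 159--163.

\bibitem{O} O.A. Oleinik, \emph{On the Dirichlet problem for equations of elliptic type}, Mat. Sb. 24 (1949), 3--14.

\bibitem{P} I.G. Petrovskii, \emph{Zur ersten Randwertaufgabe der W\"armeleitungsgleichung}, Compositio Math. 1 (1935), 383--419.

\bibitem{W} N. Wiener, \emph{The Dirichlet problem}, J. Math. and Phys. 3 (1924), 127--146.

\end{thebibliography}

\end{document}
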